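\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sph{\mathbb{S}^2}
\def\disk{\mathbb{D}}
\def\Cc{\widehat{\C}}
\def\ol{\overline}
\def\sm{\setminus}
\def\phi{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[A Short Proof for Newton Maps]{A Short Proof of the Classification of Postcritically Fixed Newton Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of R\"uckert's theorem that, for the Newton map of any polynomial, each component of a root basin is joined to $\infty$ by finitely many such components. The proof rests on Rouch\'e's theorem, the argument principle and normal families, and it needs no quasiconformal surgery.

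From this result and Thurston's theorem, we then derive the classification of postcritically fixed Newton maps by Newton graphs.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Combinatorial work on a rational map usually begins with an invariant graph. For the \emph{Newton map} $f(z)=z-p(z)/p'(z)$ of a polynomial $p$, there is a natural candidate. The roots of $p$ are attracting fixed points of $f$, the only other fixed point is the repelling point $\infty$, and each root is joined to $\infty$ by an invariant arc. The difficulty is that the preimages of this graph can be disconnected. Throughout, $f$ has degree $d\geq 3$; this is the number of distinct roots of $p$.

\begin{definition}[Root Basins]
The \emph{basin} of a root $\xi$ is the open set of points whose orbits converge to $\xi$. Its component $U_\xi$ that contains $\xi$ is the \emph{immediate basin}.
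\end{definition}

The three theorems below are due to R\"uckert \cite{Ru} and were published in his joint paper with Drach, Mikulich and Schleicher \cite{DMRS}. Our purpose is to give a simpler proof. Most of the difficulty lies in the first theorem, which makes no assumption on multiplicities of roots or on critical orbits.

\begin{theorem}[Chains to $\infty$]
\label{Thm_Chains}
Let $f$ be a Newton map and $U$ a component of the basin of a root. Then there is a curve from $\infty$ to a point of $U$ that lies in the union of the closures of finitely many components of root basins. It can be chosen to meet the Julia set in finitely many points only, all of them iterated preimages of $\infty$.
\end{theorem}

The map $f$ is \emph{postcritically fixed} if every critical orbit contains a fixed point. In this case, the invariant internal rays of the immediate basins form a graph $\Delta$, the \emph{channel diagram}. We write $\Delta_n$ for the component of $f^{-n}(\Delta)$ that contains $\infty$. Abstract Newton graphs and Thurston equivalence are defined in Sections \ref{Sec_Graph} and \ref{Sec_Realization}.

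\begin{theorem}[From Maps to Graphs]
\label{Thm_Graph}
For a postcritically fixed Newton map $f$, there is exactly one $N$ for which $(\Delta_N,f)$ is an abstract Newton graph; we call it the Newton graph of $f$. Two such maps with equivalent Newton graphs are affinely conjugate.
\end{theorem}

\begin{theorem}[From Graphs to Maps]
\label{Thm_Realization}
Let $(\Gamma,g)$ be an abstract Newton graph of level $N$. Up to affine conjugacy, there is exactly one postcritically fixed Newton map $f$ that \emph{realizes} it, in the sense that the extension $\ol g$, marked by the vertices of $\Gamma$, is Thurston equivalent to $f$, marked by the vertices of $\Delta_N$. Every abstract Newton graph realized by $f$ is equivalent to the Newton graph of $f$.
\end{theorem}

These results extend work of Head \cite{Head} and Tan Lei \cite{TanLei} on cubic Newton maps. They underlie the classification of all postcritically finite Newton maps \cite{LMS} and the theory of Newton puzzles \cite{DLSS,DS}.

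The proof of Theorem \ref{Thm_Chains} in \cite{Ru,DMRS} uses surgery to make the critical orbits in the root basins finite. Building on \cite{Przytycki,HSS} and on a fixed point formula of R\"uckert and Schleicher \cite[Theorem 4.8]{RS}, it finds poles shared by two immediate basins. It then follows arcs between roots, called bridges, until they break up under pull-back. Drach, Lodge, Schleicher and Sowinski \cite[Section 3]{DLSS} combine this result with a second study of bridges to show that $\infty$ eventually ceases to be a cut point of $\Delta_n$. Wang, Yin and Zeng \cite[Sections 3--4]{WYZ}, also using surgery and \cite{RS}, build an invariant graph that is not cut by $\infty$ by an induction on systems of Jordan curves.

We prove the cut point statement first, and directly. Pull back a connected invariant set that contains all fixed points, and consider a complementary component that reaches $\infty$ through $a$ sectors. By Rouch\'e's theorem, its points have at most $a$ preimages in it. For $a\leq 1$, this leaves no room for a detached pole. If a value $a\geq 2$ persisted, then one of the $a$ boundary curves would always be mapped with degree one. The argument principle would then give an inverse branch of $f$ on the whole region swept out by these curves. Its iterates would converge to $\infty$ through two sectors at once, which is impossible.

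Several ingredients are borrowed. Nested complementary components are studied in \cite{Ru}. Our Lemma \ref{Lem_Count} is a variant of the formula in \cite{RS}, although we prove it from scratch. The observation that there are fewer poles than boundary curves drives \cite[Corollary 2.7]{Ru} and \cite{WYZ}. Lemma \ref{Lem_Domain} is a form of the Denjoy--Wolff argument that \cite[Section 4]{Ru} applies once all critical values are known to lie on the graph. The new step is the construction of the inverse branch, which makes that argument available wherever the critical values are. It replaces the analysis of shared poles and bridges, and it needs neither surgery nor the simple connectivity of the basins. For Theorems \ref{Thm_Graph} and \ref{Thm_Realization} we follow the plan of \cite{Ru}, with a direct count in place of the theorem of Pilgrim and Tan Lei \cite{PT} used there.

\smallskip
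Section \ref{Sec_Rays} sets up the invariant sets and proves the two lemmas just mentioned. Theorem \ref{Thm_Chains} is proved in Section \ref{Sec_Proof}, Theorem \ref{Thm_Graph} in Section \ref{Sec_Graph}, and Theorem \ref{Thm_Realization} in Section \ref{Sec_Realization}.

\subsection{Notation}
A \emph{pole} is a point of $f^{-1}(\infty)\cap\C$. A \emph{face} of a compact subset of the sphere is a component of its complement. Graphs are finite and embedded in the sphere, and homeomorphisms and branched coverings of the sphere preserve orientation. We write $\beta$ for the local inverse of $f$ that fixes $\infty$. For local normal forms and Carath\'eodory's theorem, see \cite{Milnor}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed Rays and Their Sectors}
\label{Sec_Rays}

Near a root $\xi$, there is a coordinate $w$ in which $f$ is either $w\mapsto\mu w$ with $0<\mu<1$, or $w\mapsto w^k$ with $k\geq2$. Fix a small closed disk $D_\xi=\{|w|\leq r\}$. A \emph{fixed ray} is an arc from $\xi$ to $\infty$ in $U_\xi\cup\{\infty\}$ that meets $D_\xi$ in a subarc and that $f$ maps homeomorphically onto itself. The following is the usual landing argument (compare \cite{Przytycki,HSS}).

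\begin{lemma}[Fixed Rays]
\label{Lem_Rays}
Every root has a fixed ray.
\end{lemma}
\begin{proof}
Let $P$ be the union of the critical orbits. It is countable, and in $U_\xi$ it can accumulate only at $\xi$. For $s\in\R$, consider in $D_\xi$ the curve
\[
\gamma(t)=e^{is}\mu^{-t}\qquad\text{or}\qquad \gamma(t)=\exp\bigl(-(1+is)k^{-t}\bigr),\qquad t\leq t_0,
\]
respectively, where $|\gamma(t_0)|=r$. It satisfies $f(\gamma(t))=\gamma(t-1)$, and it avoids $P$ for all but countably many $s$. For such an $s$, repeated lifting extends it to $\gamma:\R\to U_\xi\sm(P\cup\{\xi\})$ with the same functional equation. Applying a high iterate of $f$ shows that $\gamma$ is injective and does not return to $D_\xi$.

On a simply connected neighborhood of $\gamma([0,1])$ in $U_\xi\sm(P\cup\{\xi\})$, there are branches $h_n$ of $f^{-n}$ with $h_n(\gamma(t))=\gamma(t+n)$. They take values in $U_\xi$, so they form a normal family. Since $f^{\circ n}\to\xi$ locally uniformly in $U_\xi$, every limit function takes values in $\partial U_\xi$ and is therefore constant. This constant is fixed by $f$, because $f(\gamma(n+1))=\gamma(n)$, so it is $\infty$. Hence $\gamma(t)\to\infty$ as $t\to\infty$.
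\end{proof}

If all critical points in the root basins have finite orbits, we say that $f$ \emph{satisfies $(\star)$}. Then every root is superattracting and $w$ extends to a conformal isomorphism $U_\xi\to\disk$ \cite[Sections 8--9]{Milnor}. By the second half of the last proof, the $k-1$ invariant radii yield fixed rays. In this case, we let $\Delta$ be the union of all these rays, the \emph{channel diagram}. Otherwise, we let $\Delta$ consist of one fixed ray for each root.

Set $K_0=\Delta\cup\bigcup_\xi D_\xi$, and let $K_n$ be the component of $f^{-n}(K_0)$ that contains $\infty$. Since $f(K_0)\subset K_0$, we have
\[
f(K_{n+1})\subset K_n\subset K_{n+1},
\]
and $K_{n+1}$ is one of the finitely many components of $f^{-1}(K_n)$. Each $K_n$ is connected and consists of a graph with some faces filled in. Hence every face $W$ of $K_n$ is simply connected, and its Riemann map extends continuously to $\psi:\ol\disk\to\ol W$.

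Near $\infty$, the rays of $\Delta$ project to disjoint simple closed curves in the quotient torus of $\beta$. Straightening these curves gives a topological coordinate on a disk $B$ around $\infty$ in which $\beta$ is $z\mapsto z/2$ and $\Delta$ is a union of radii. We call the components of $B\sm\Delta$ \emph{sectors}; $\beta$ maps each of them into itself. As $K_n$ coincides with $\Delta$ near $\infty$, all points of a sector close enough to $\infty$ lie in one face $W$ of $K_n$, and we speak of a \emph{sector of $W$}. The set $\psi^{-1}(\infty)$ contains one point for each sector of $W$. We call these points \emph{corners}.

\begin{lemma}[Counting Preimages]
\label{Lem_Count}
If a face $W$ of $K_n$ has $a\geq0$ sectors, then every point of $W$ has at most $a$ preimages in $W$.
\end{lemma}
\begin{proof}
Let $V=W\cap f^{-1}(W)$. Since $f(\partial W)\subset K_n$, the map $f:V\to W$ is proper; let $m$ be its degree. Let $\phi:W\to\disk$ be the inverse of $\psi$. For $0<t<1$, Rouch\'e's theorem on $\{z\in V:|\phi(f(z))|<\rho\}$, with $t<\rho<1$, shows that $\phi\circ f-t\phi$ has $m$ zeros in $V$. Thus the equation
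\begin{equation}
\label{Eq_Rouche}
f(\psi(u))=\psi(tu)
\end{equation}
has $m$ solutions $u\in\disk$, counted with multiplicity. If $\zeta\in\ol\disk$ is a limit of solutions as $t\to1$, then $\psi(\zeta)\in\ol W$ is a fixed point of $f$. The roots are interior points of $K_n$, so $\zeta$ is a corner.

Near a corner $\zeta$, the map $F=\phi\circ f\circ\psi$ is conjugate to $f$ on a sector, so it extends by reflection to a conformal map that fixes $\zeta$. The iterates of $F^{-1}$ converge to $\zeta$ uniformly near $\zeta$, because those of $\beta$ converge to $\infty$. Hence $|F'(\zeta)|>1$, and $\zeta$ is a simple zero of $F(u)-u$. By Hurwitz's theorem, at most one solution of \eqref{Eq_Rouche} lies near $\zeta$ when $t$ is close to $1$. Therefore $m\leq a$.
\end{proof}

\begin{lemma}[Invariant Domains]
\label{Lem_Domain}
Let $A\subset\Cc\sm\Delta$ be open and $h:A\to A$ holomorphic. Let $S,S'$ be sectors, and let $Q\subset S$ and $Q'\subset S'$ be non-empty open subsets of the same component of $A$. If $h^{\circ j}=\beta^{\circ j}$ on $Q\cup Q'$ for all $j$, then $S=S'$.
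\end{lemma}
\begin{proof}
The iterates of $h$ omit $\Delta$, so they form a normal family. They converge to $\infty$ on $Q$, hence uniformly on a path $\sigma\subset A$ from $Q$ to $Q'$. For large $j$, the path $h^{\circ j}(\sigma)$ joins $S$ to $S'$ within $B\sm\Delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{Thm_Chains}}
\label{Sec_Proof}

\begin{proposition}[Sectors Get Separated]
\label{Prop_Sectors}
For large $n$, every face of $K_n$ has at most one sector.
\end{proposition}
\begin{proof}
The faces of $K_n$ partition the finite set of sectors. These partitions become finer as $n$ grows, so they are eventually constant. If the proposition fails, there are thus nested faces $W_n$ of $K_n$, for $n\geq N$, which all have the same sectors $S_1,\dots,S_a$, with $a\geq2$. Let $\psi_n:\ol\disk\to\ol W_n$ be their Riemann maps.

The corners cut the unit circle into $a$ open arcs, which $\psi_n$ maps to oriented paths $\ell_n^1,\dots,\ell_n^a$ in $\C$. The images of the radii that end at the corners cut the sphere into $a$ Jordan domains, each containing one of these paths. This has two consequences. First, if the sectors are numbered in the appropriate cyclic order around $\infty$, then $\ell_n^i$ leaves $\infty$ along a boundary ray of $S_i$ and returns along a boundary ray of $S_{i+1}$, and these two rays do not depend on $n$. Second, $\C\sm W_n$ has exactly $a$ components $L_n^i$, and the boundary of $L_n^i$ in $\C$ is $\ell_n^i$.

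The sets $L_n^i$ increase with $n$, and so do their interiors. After increasing $N$, we may therefore assume that the set of poles in $L_n^i$ and the set of poles on $\ell_n^i$ are both independent of $n\geq N$, for every $i$.

\begin{claim}
\label{Claim_Side}
There is an $i$ such that for all $n\geq N$, the path $\ell_n^i$ contains no pole and $f\circ\ell_{n+1}^i=\ell_n^i$ up to reparametrization.
\end{claim}

Since $K_{n+1}$ is a component of $f^{-1}(K_n)$, the collar $\psi_{n+1}(\{\rho<|u|<1\})$ avoids $f^{-1}(K_n)$ when $\rho$ is close to $1$. So $f$ maps it into a single face of $K_n$, and this face is $W_n$ because $f$ preserves the sectors near $\infty$. The map $F=\psi_n^{-1}\circ f\circ\psi_{n+1}$ satisfies $|F(u)|\to1$ as $|u|\to1$. By reflection, it extends to an orientation-preserving covering of the unit circle with $\psi_n\circ F=f\circ\psi_{n+1}$. Its degree is at most $a$ by Lemma \ref{Lem_Count}.

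Now $F$ sends the $i$-th corner to the $i$-th corner. So it maps the $i$-th arc over the $i$-th arc and through $k_i\geq0$ additional full turns, where
\[
1+k_1+\dots+k_a=\deg F\leq a .
\]
Hence some $k_i$ vanishes. But $k_i=0$ holds if and only if no point of the open $i$-th arc is mapped to a corner, that is, if and only if $\ell^i_{n+1}$ contains no pole. This condition does not depend on $n$, which proves Claim \ref{Claim_Side}.

\smallskip
Fix this $i$, write $\ell_n=\ell_n^i$ and $L_n=L_n^i$, and set $\Lambda=\bigcup_{n\geq N}L_n$.

\begin{claim}
\label{Claim_Open}
The set $\Lambda$ is open and contains every immediate basin that it meets.
\end{claim}

A compact connected set $C$ with $\xi\in C\subset U_\xi$ is mapped into $D_\xi$ by an iterate of $f$, so $C\subset K_m\sm\{\infty\}$ for large $m$. This gives the second assertion. It also shows that a point of an immediate basin is interior to $K_m$ for large $m$, and so lies on only finitely many $\ell_m$.

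Suppose that $z\in\Lambda$ is interior to no $L_m$. Then $z\in\ell_m$ for all large $m$; in particular, $z\in K_n$ for some $n$. By Claim \ref{Claim_Side}, the point $f^{\circ n}(z)\in K_0$ also lies on $\ell_m$ for all large $m$. It is thus different from $\infty$ and belongs to an immediate basin. This contradiction proves Claim \ref{Claim_Open}.

\begin{claim}
\label{Claim_Branch}
Every point of $\Lambda\sm L_N$ has exactly one preimage in $\Lambda\sm L_{N+1}$, counted with multiplicity.
\end{claim}

For $m>n\geq N$, the paths $\ell_n$ and $\ell_m$ agree near both ends. After these ends are cancelled, $\ell_n-\ell_m$ is a cycle in $\C$, the oriented boundary of the bounded set $L_m\sm L_n$. Around points off the two paths, its winding number is $1$ on this set and $0$ elsewhere. By Claim \ref{Claim_Side}, $f$ maps the cycle $\ell_{N+1}-\ell_{m+1}$ to $\ell_N-\ell_m$. There are no poles on the first cycle, and by the choice of $N$ there are none in $L_{m+1}\sm L_{N+1}$. By the argument principle, every point of $L_m\sm(L_N\cup\ell_m)$ has exactly one preimage in $L_{m+1}\sm L_{N+1}$. We have just seen that each point of $\Lambda$ is interior to $L_m$ for large $m$, so Claim \ref{Claim_Branch} follows.

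\smallskip
Let $A=\Lambda\sm L_N$. This set is open, and it lies in $W_N$ because $\Lambda$ misses $L_N^j$ for $j\neq i$. By Claim \ref{Claim_Branch}, there is a holomorphic inverse branch
\[
h:A\to\Lambda\sm L_{N+1}\subset A
\]
of $f$. Choose a point $x$ near the beginning of $\ell_N$, so that $x$ lies close to $\infty$ on a fixed ray bounding $S_i$. Let $U$ be the immediate basin containing $x$, let $O\subset U$ be a small disk around $x$, and set $Q=O\cap S_i$. For each $j\geq0$, the connected set $\beta^{\circ j}(O)$ lies in a root basin and meets the ray, so it lies in $U\subset\Lambda$. Moreover, $\beta^{\circ j}(Q)\subset W_{N+1}$. Hence $\beta^{\circ j}(Q)\subset\Lambda\sm L_{N+1}$, and $h^{\circ j}=\beta^{\circ j}$ on $Q$ by Claim \ref{Claim_Branch}. In the same way, a point $x'$ near the end of $\ell_N$ gives a set $Q'\subset S_{i+1}$.

Use $\psi_N$ to push the part of $\ell_N$ between $x$ and $x'$ slightly into $W_N$. Since $\Lambda$ is open, the result is a path in $A$ from $Q$ to $Q'$. Lemma \ref{Lem_Domain} now gives $S_i=S_{i+1}$, contrary to $a\geq2$.
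\end{proof}

\begin{theorem}[Connected Preimages]
\label{Thm_Connected}
For large $n$, we have $f^{-1}(K_n)=K_{n+1}$.
\end{theorem}
\begin{proof}
Take $n$ as in Proposition \ref{Prop_Sectors}, and suppose that $f^{-1}(K_n)$ has a component $T\neq K_{n+1}$. Then $T$ lies in a face $W$ of $K_n$. Since $f(T)=K_n\supset\partial W$ and $f$ is open, some point of $W$ is mapped into $W$. By Lemma \ref{Lem_Count}, $W$ has a sector, and hence exactly one. But $T$ contains a pole. So a point $z$ of this sector close to $\infty$ has two preimages in $W$, namely $\beta(z)$ and one near the pole. This contradicts Lemma \ref{Lem_Count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Chains}]
By Theorem \ref{Thm_Connected}, the set $\bigcup_nK_n$ is backward invariant. It contains the disks $D_\xi$, so it contains all root basins. A given point of $U$ is therefore joined to $\infty$ by an arc in some $K_n$. Outside the finite set $f^{-n}(\infty)$, this arc lies in $f^{-n}(\bigcup_\xi U_\xi)$, which is a union of finitely many components of root basins.
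\end{proof}

We also obtain \cite[Theorem 3.4]{Ru}, the form in which the result is usually applied.

\begin{corollary}[Poles in the Graph]
\label{Cor_Poles}
If $f$ satisfies $(\star)$, then every iterated preimage of a fixed point, and in particular every pole, lies in $\Delta_n$ for large $n$.
\end{corollary}
\begin{proof}
For large $n$, such a point lies in $K_n\cap f^{-n}(\Delta)$. No critical orbit meets $D_\xi\sm\{\xi\}$, so each component of $f^{-n}(D_\xi)$ is a closed disk that meets $f^{-n}(\Delta)$ in a connected star. Replacing these disks by their stars keeps $K_n$ connected. Hence $K_n\cap f^{-n}(\Delta)=\Delta_n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Newton Maps Give Newton Graphs}
\label{Sec_Graph}

Let $\Gamma\subset\Sph$ be a connected graph. A \emph{graph map} is a continuous map $g:\Gamma\to\Gamma$ that sends each edge homeomorphically onto an edge. A \emph{regular extension} of $g$ is a branched covering $\ol g:\Sph\to\Sph$ that extends $g$ and is injective on every face of $\Gamma$. Whether one exists is a combinatorial condition, see \cite[Proposition 6.4]{BFH}.

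\begin{definition}[Abstract Newton Graph]
\label{Def_Graph}
A graph map $g:\Gamma\to\Gamma$ with a regular extension $\ol g$ is an \emph{abstract Newton graph} of level $N$ if the following hold.
\begin{enumerate}
\item \label{C_Diagram} $\Gamma$ has a proper subgraph $\Delta$ with vertices $v_0,\dots,v_d$, $d\geq3$, each of whose vertices and edges is mapped to itself. Every edge of $\Delta$ joins $v_0$ to another vertex, and two edges of $\Delta$ with the same endpoints have a vertex of $\Delta$ on either side.
\item \label{C_Edges} For $i\neq0$, exactly $\deg_{v_i}(\ol g)-1\geq1$ edges of $\Delta$ end at $v_i$.
\item \label{C_Degree} $\ol g$ has degree $d$, and its critical points are vertices of $\Gamma$.
\item \label{C_Connected} $\ol{\Gamma\sm\Delta}$ is connected and contains $v_1,\dots,v_d$, but not $v_0$.
\item \label{C_Level} Let $\Delta_n$ be the component of $\ol g^{\,-n}(\Delta)$ that contains $\Delta$. Then $\Gamma=\Delta_N$, and $N\geq1$ is minimal such that $\Delta_{N-1}$ contains all critical points.
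\end{enumerate}
Two abstract Newton graphs are \emph{equivalent} if there is an isomorphism of the graphs that respects the cyclic order at every vertex and conjugates the induced maps on vertices and edges.
\end{definition}

\begin{remark}
This is \cite[Definition 4.4]{Ru}, regrouped and with two conventions made explicit. The level is normalized as in the existence proof of \cite{Ru} and in \cite[Section 1]{DMRS}; the wording of the original definition asks only that $g^{\circ(N-1)}$ map the critical points into $\Delta$. Equivalence ignores the parametrization of edges, as it must for Theorem \ref{Thm_Realization} to hold.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm_Graph}]
The vertices of $\Delta_n$ are the iterated preimages of fixed points on it. By Corollary \ref{Cor_Poles}, there is a least $N\geq1$ such that $\Delta_{N-1}$ contains all critical points, and hence all critical values. Each face of $f^{-1}(\Delta_{N-1})$ is then mapped conformally onto a face of $\Delta_{N-1}$, so it is simply connected. Thus $f^{-1}(\Delta_{N-1})$ is connected and equals $\Delta_N$, and $f$ is a regular extension of $f|_{\Delta_N}$. Conditions (\ref{C_Edges}), (\ref{C_Degree}) and (\ref{C_Level}) hold by construction, with $v_0=\infty$.

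If (\ref{C_Diagram}) fails, then two adjacent rays of a root $\xi$ bound a disk without roots. Removing $D_\xi$ from this disk leaves a face of $K_0$ with one sector. In a suitable B\"ottcher coordinate, this face contains the set
\[
\{w:\ r<|w|<1,\ 0<\arg w<2\pi/(k-1)\}.
\]
Each point of this set has two preimages in it under $w\mapsto w^k$, contrary to Lemma \ref{Lem_Count}.

For (\ref{C_Connected}), note that $\Delta_N$ coincides with $\Delta$ near $\infty$ and has additional edges at the roots, since these are critical. Let $V$ be a face of $\Delta_N$ that has a sector. Then $A=f(V)$ is the face of $\Delta_{N-1}$ with this sector, so $V\subset A$. The inverse $h:A\to V$ agrees with $\beta$ near $\infty$ in every sector of $V$. By Lemma \ref{Lem_Domain}, $V$ has only one sector, and so $\partial V$ joins the two rays of this sector within $\C$. As this holds for every sector, $\Delta_N\sm\{\infty\}$ is connected. So is its retract $\ol{\Delta_N\sm\Delta}$.

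Now suppose that $(\Delta_M,f)$ is an abstract Newton graph for some $M$. The local degree at a vertex $v$ is the valence of $v$ in $\Delta_M$ divided by the valence of $f(v)$ in $f(\Delta_M)$, both for $f$ and for the regular extension. By (\ref{C_Degree}), the two maps have the same critical points, and (\ref{C_Level}) forces $M=N$.

Finally, an equivalence between the Newton graphs of $f_1$ and $f_2$ extends over the faces to a homeomorphism $\chi_0$ of the sphere. Both maps send edges and faces homeomorphically onto edges and faces of the image graphs. So the equation $\chi_0\circ f_1=f_2\circ\chi_1$ defines, cell by cell, a homeomorphism $\chi_1$ that acts on vertices, edges and faces as $\chi_0$ does. By the Alexander trick, $\chi_0$ and $\chi_1$ are isotopic relative to the vertices (compare \cite[Section 6]{BFH}). By Theorem \ref{Thm_Thurston} below, $f_1$ and $f_2$ are M\"obius conjugate. The conjugacy fixes $\infty$, the only repelling fixed point.
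\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Newton Graphs Give Newton Maps}
\label{Sec_Realization}

\subsection{Thurston's Theorem}
A \emph{marked branched covering} $(G,X)$ is a branched covering $G$ of $\Sph$ together with a finite set $X\supset G(X)$ that contains the critical values. It is \emph{Thurston equivalent} to $(f,Y)$ if there are homeomorphisms $\chi_0,\chi_1$, isotopic relative to $X$, with $\chi_0(X)=Y$ and $\chi_0\circ G=f\circ\chi_1$.

A \emph{multicurve} $\Pi$ is a set of disjoint, pairwise non-isotopic simple closed curves in $\Sph\sm X$, each having at least two points of $X$ on either side. For $\gamma,\gamma'\in\Pi$, draw one arrow $\gamma\to\gamma'$ for each component $\delta$ of $G^{-1}(\gamma)$ that is isotopic to $\gamma'$, and give it the weight $1/\deg(G|_\delta)$. We call $\Pi$ an \emph{irreducible obstruction} if this directed graph is strongly connected and its weighted adjacency matrix has spectral radius at least $1$. The following is Thurston's theorem \cite{DH} in its marked form \cite[Theorem 3.1]{PT}, \cite{BCT}. The hypothesis ensures that the orbifold is hyperbolic.

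\begin{theorem}[Thurston]
\label{Thm_Thurston}
A marked branched covering with at least three fixed critical points is Thurston equivalent to a marked rational map if and only if it has no irreducible obstruction. The rational map is unique up to M\"obius conjugacy. \qed
\end{theorem}

The next proof is modeled on the intersection argument of Pilgrim and Tan Lei \cite[Theorem 3.2]{PT}.

\begin{lemma}[No Obstruction]
\label{Lem_Unobstructed}
If $(\Gamma,g)$ is an abstract Newton graph with vertex set $X$, then $(\ol g,X)$ has no irreducible obstruction.
\end{lemma}
\begin{proof}
Suppose that $\Pi$ is one. Let $c(\gamma)$ be the least number of points in which a curve isotopic to $\gamma$ meets $\Delta$, and represent each class in $\Pi$ by a curve that attains this minimum. Since $\ol g$ maps $\Delta$ bijectively to itself,
\begin{equation}
\label{Eq_Crossings}
\sum_{\delta\subset\ol g^{\,-1}(\gamma)}c(\delta)\leq c(\gamma).
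\end{equation}
So $c$ does not increase along arrows, and is therefore constant on $\Pi$.

Following $N$ arrows from some $\gamma\in\Pi$, we find a component $\delta$ of $\ol g^{\,-N}(\gamma)$ that is isotopic to a curve of $\Pi$. Let $m$ be its degree over $\gamma$. By (\ref{C_Connected}), the connected set $\ol{\Gamma\sm\Delta}$ contains all points of $X$ but one, so $\delta$ meets $\Gamma\sm\Delta$. Hence
\[
mc=\#\bigl(\delta\cap\ol g^{\,-N}(\Delta)\bigr)\geq\#(\delta\cap\Gamma)\geq c+1 ,
\]
so that $c>0$ and $m\geq2$. As $c>0$, inequality \eqref{Eq_Crossings} allows only one arrow to leave each curve, and the arrows form a single cycle. As $m\geq2$, one of them has weight less than $1$. The spectral radius is thus less than $1$, a contradiction.
\end{proof}

\subsection{Recovering the Graph}
We use two standard facts about arcs between marked points \cite[Section 1.2.7 and Lemma 2.9]{FM}. Homotopic arcs are isotopic. If two systems of pairwise non-isotopic arcs, each with disjoint interiors, are isotopic arc by arc, then an ambient isotopy fixing the marked points carries one to the other.

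\begin{lemma}[Invariant Arcs]
\label{Lem_Arcs}
Let $(f,Y)$ be a marked postcritically fixed Newton map, where $Y$ contains all fixed points. Let $\alpha,\alpha'$ be arcs from a root $\xi$ to $\infty$ whose interiors avoid $Y$. Suppose that they are isotopic relative to $Y$ and that $f$ maps $\alpha'$ homeomorphically onto $\alpha$. Then $\alpha$ is isotopic relative to $Y$ to an edge of the channel diagram.
\end{lemma}
\begin{proof}
We have $Y\cap U_\xi=\{\xi\}$, and we may shrink $B$ so that $Y\cap\ol B=\{\infty\}$. Let $\pi:\disk\to\Cc\sm Y$ be the universal covering. Lifting the isotopy gives lifts $\tilde\alpha,\tilde\alpha'$ that begin in the same component $\tilde U$ of $\pi^{-1}(U_\xi)$ and end in the same component $\tilde B$ of $\pi^{-1}(B)$. Since $f$ is a covering over $\Cc\sm Y$ and $f(Y)\subset Y$, there is a holomorphic map $h:\disk\to\disk$ with $f\circ\pi\circ h=\pi$ and $h(\tilde\alpha)=\tilde\alpha'$. It maps each of $\tilde U$ and $\tilde B$ into itself, and $\pi\circ h=\beta\circ\pi$ on $\tilde B$.

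In the logarithm of the B\"ottcher coordinate, $\tilde U$ is the left half-plane and $h(u)=(u+2\pi ij)/k$ for some integer $j$. The half-line $\tilde R$ at height $2\pi j/(k-1)$ is invariant and projects to an edge $R$ of the channel diagram. Take $x\in\tilde R$ and $y\in\tilde B$. Since $\pi(h^{\circ n}(y))\to\infty$, the hyperbolic distance from $h^{\circ n}(y)$ to $\disk\sm\tilde B$ tends to infinity. Its distance to $h^{\circ n}(x)$ stays bounded by the Schwarz lemma. So $h^{\circ n}(x)\in\tilde B$ for large $n$. Thus $\tilde R$, like $\tilde\alpha$, begins in $\tilde U$ and ends in $\tilde B$, and $R$ is homotopic to $\alpha$ relative to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Realization}]
Let $X$ be the vertex set of $\Gamma$. By Lemma \ref{Lem_Unobstructed} and Theorem \ref{Thm_Thurston}, there is a Thurston equivalence $(\chi_0,\chi_1)$ from $(\ol g,X)$ to a marked rational map $(f,Y)$ of degree $d$. We normalize it by $\chi_0(v_0)=\infty$. The points $\xi_i=\chi_0(v_i)$, $i\neq0$, are superattracting fixed points. Together with $\infty$ they make $d+1$ distinct fixed points, so there are no others and none has multiplier $1$. Hence
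\[
\frac1{z-f(z)}=\sum_{i=1}^d\frac1{z-\xi_i},
\]
and $f$ is the Newton map of $\prod(z-\xi_i)$. It is postcritically fixed because $\ol g$ is, and it is unique up to affine conjugacy by Theorem \ref{Thm_Thurston}. It remains to show, for any such equivalence, that $(\Gamma,g)$ is equivalent to the Newton graph of $f$ and that $Y$ is the vertex set of the latter. Write $\Delta^f$ and $\Delta^f_n$ for the graphs associated with $f$.

For each edge $e$ of $\Delta$, Lemma \ref{Lem_Arcs} applies to $\chi_0(e)$ and $\chi_1(e)$, so $\chi_0(e)$ is isotopic to an edge of $\Delta^f$. Different edges of $\Delta$ give different edges of $\Delta^f$ by (\ref{C_Diagram}), and all edges of $\Delta^f$ occur by (\ref{C_Edges}). After an isotopy relative to $X$, we may therefore assume that $\chi_0(\Delta)=\Delta^f$. Lifting isotopies gives homeomorphisms $\chi_n$, all isotopic relative to $X$, with
\[
\chi_n\circ\ol g=f\circ\chi_{n+1}\qquad(n\geq0).
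\]
Then $f^{\circ n}\circ\chi_n=\chi_0\circ\ol g^{\circ n}$, so $\chi_n(\Delta_n)=\Delta_n^f$. All $\chi_n$ agree on $X$ and match the critical points of $\ol g$ with those of $f$. Hence the Newton graph of $f$ has the same level $N$ as $\Gamma$, and $\chi_N:\Gamma\to\Delta^f_N$ is an isomorphism that respects cyclic orders. In particular, the vertex set of $\Delta_N^f$ is $\chi_N(X)=Y$.

For an edge $e$ of $\Delta$, the arc $\chi_{n+1}(e)$ is the unique lift of $\chi_n(e)$ that ends at $\infty$. By induction, $\chi_n(e)=\chi_0(e)$ for all $n$. Since $f^{\circ N}\circ\chi_{N+1}=\chi_1\circ\ol g^{\circ N}$, it follows that $\chi_{N+1}$ also maps $\Gamma$ onto $\Delta_N^f$. The isomorphisms $\chi_N$ and $\chi_{N+1}$ respect cyclic orders and act in the same way on the edges of $\Delta$. As $\Gamma$ is connected, they act in the same way on all edges. So every edge $e$ of $\Gamma$ satisfies
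\[
f(\chi_N(e))=f(\chi_{N+1}(e))=\chi_N(g(e)),
\]
and likewise every vertex. Thus $\chi_N$ is the required equivalence.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{DMRS}
\bibitem[BFH]{BFH} B. Bielefeld, Y. Fisher and J. Hubbard: {\it The classification of critically preperiodic polynomials as dynamical systems}. J. Amer. Math. Soc. {\bf 5} (1992), 721--762.
\bibitem[BCT]{BCT} X. Buff, G. Cui and Tan Lei: {\it Teichm\"uller spaces and holomorphic dynamics}. In: Handbook of Teichm\"uller Theory, Vol.~IV, European Mathematical Society (2014).
\bibitem[DH]{DH} A. Douady and J. Hubbard: {\it A proof of Thurston's topological characterization of rational functions}. Acta Math. {\bf 171} (1993), 263--297.
\bibitem[DLSS]{DLSS} K. Drach, R. Lodge, D. Schleicher and M. Sowinski: {\it Puzzles and the Fatou--Shishikura injection for rational Newton maps}. Trans. Amer. Math. Soc. {\bf 374} (2021). arXiv:1805.10746.
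\bibitem[DMRS]{DMRS} K. Drach, Y. Mikulich, J. R\"uckert and D. Schleicher: {\it A combinatorial classification of postcritically fixed Newton maps}. Ergodic Theory Dynam. Systems {\bf 39} (2019). arXiv:1010.5280.
\bibitem[DS]{DS} K. Drach and D. Schleicher: {\it Rigidity of Newton dynamics}. Adv. Math. {\bf 408} (2022), 108591.
\bibitem[FM]{FM} B. Farb and D. Margalit: {\it A Primer on Mapping Class Groups}. Princeton University Press (2012).
\bibitem[He]{Head} J. Head: {\it The combinatorics of Newton's method for cubic polynomials}. Thesis, Cornell University (1987).
\bibitem[HSS]{HSS} J. Hubbard, D. Schleicher and S. Sutherland: {\it How to find all roots of complex polynomials by Newton's method}. Invent. Math. {\bf 146} (2001), 1--33.
\bibitem[LMS]{LMS} R. Lodge, Y. Mikulich and D. Schleicher: {\it A classification of postcritically finite Newton maps}. arXiv:1510.02771.
\bibitem[Mi]{Milnor} J. Milnor: {\it Dynamics in One Complex Variable}. Third edition, Princeton University Press (2006).
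\bibitem[PT]{PT} K. Pilgrim and Tan Lei: {\it Combining rational maps and controlling obstructions}. Ergodic Theory Dynam. Systems {\bf 18} (1998), 221--245.
\bibitem[Pr]{Przytycki} F. Przytycki: {\it Remarks on the simple connectedness of basins of sinks for iterations of rational maps}. Banach Center Publ. {\bf 23} (1989), 229--235.
\bibitem[R\"u]{Ru} J. R\"uckert: {\it A combinatorial classification of postcritically fixed Newton maps}. Preprint (2007), arXiv:math/0701176.
\bibitem[RS]{RS} J. R\"uckert and D. Schleicher: {\it On Newton's method for entire functions}. J. London Math. Soc. {\bf 75} (2007). arXiv:math/0505652.
\bibitem[TL]{TanLei} Tan Lei: {\it Branched coverings and cubic Newton maps}. Fund. Math. {\bf 154} (1997), 207--260.
\bibitem[WYZ]{WYZ} X. Wang, Y. Yin and J. Zeng: {\it Dynamics of Newton maps}. Ergodic Theory Dynam. Systems {\bf 43} (2023). arXiv:1805.11478.
\end{thebibliography}
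\end{document}
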